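\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\VV}{{\rm V}}
\newcommand{\HOD}{{\rm HOD}}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\GCH}{{\rm GCH}}
\newcommand{\Ord}{{\rm Ord}}
\newcommand{\AAA}{{\mathbb A}}
\newcommand{\CCC}{{\mathbb C}}
\newcommand{\DDD}{{\mathbb D}}
\newcommand{\PPP}{{\mathbb P}}
\newcommand{\QQQ}{{\mathbb Q}}
\newcommand{\RRR}{{\mathbb R}}
\newcommand{\SSS}{{\mathbb S}}
\newcommand{\TTT}{{\mathbb T}}
\newcommand{\POT}[1]{{\mathcal P}(#1)}
\newcommand{\ran}[1]{{\rm ran}(#1)}
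\newcommand{\cof}[1]{{\rm cof}(#1)}
\newcommand{\Add}[2]{{\rm Add}(#1,#2)}
\newcommand{\seq}[2]{\langle #1 \mid #2\rangle}
\newcommand{\Set}[2]{\{#1 \mid #2\}}
\newcommand{\map}[3]{#1\colon #2\longrightarrow #3}

\title[Compactness principles and measurable cardinals in HOD]{Compactness principles for strong logics and measurable cardinals in HOD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\"ucke proved that the existence of weak compactness cardinals for all abstract logics yields large cardinals in $\HOD$, and Woodin proved that a supercompact cardinal yields a measurable cardinal in $\HOD$. We study the region between these assumptions. We show that the Weak Vop\v{e}nka Principle, which expresses a compactness property of strong logics for Henkin models, is consistent with the statement that there is no measurable cardinal in $\HOD$. The same is true of the existence of proper classes of strong, Woodin and superstrong cardinals. This answers a question of Cheng, Friedman and Hamkins. We also locate the point at which measurable cardinals have to appear in $\HOD$: if $\HOD$ computes cardinals correctly and $2^\kappa$ is a successor cardinal, then the $2^\kappa$-supercompactness of $\kappa$ suffices, while its $\lambda$-supercompactness for all $\lambda<2^\kappa$ does not.
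\end{abstract}

\maketitle

\section{Introduction}

Three large cardinal properties of the class of ordinals are known to express compactness theorems for strong logics. Makowsky \cite{Makowsky} showed that Vop\v{e}nka's Principle holds if and only if every abstract logic has a strong compactness cardinal. Building on work of Boney, Dimopoulos, Gitman and Magidor \cite{BDGM}, L\"ucke \cite{Luecke} showed that every abstract logic has a weak compactness cardinal if and only if $\Ord$ is \emph{essentially faint}, a weak form of subtlety. Between these two principles lies the scheme ``\emph{$\Ord$ is Woodin}'', which asserts that there is an $A$-strong cardinal for every class $A$. Wilson \cite{Wilson} proved that this scheme is equivalent to the Weak Vop\v{e}nka Principle. Characterizations of Woodin cardinals and of this scheme through compactness for Henkin models were given in \cite{BDGM} and \cite{BO}.

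This paper concerns the traces that these principles leave in the inner model $\HOD$ of hereditarily ordinal definable sets. The weakest of them does not imply that there are inaccessible\footnote{\emph{Inaccessible} always means strongly inaccessible.} cardinals in $\VV$, but it does produce such cardinals in $\HOD$.

\begin{theorem}[L\"ucke, {\cite[Theorems 1.6 and 1.15]{Luecke}}]
If every abstract logic has a weak compactness cardinal, then $\HOD$ has a proper class of inaccessible cardinals.
\end{theorem}

The proof shows more: either $\Ord$ is essentially subtle in $\HOD$, or $\HOD$ has a proper class of subtle cardinals. Thus the principle itself passes from $\VV$ to $\HOD$. Further up, Woodin's analysis of $\HOD$ in \cite{Woodin} gives the following result, which is also discussed in \cite{CFH}.

\begin{theorem}[Woodin]\label{theorem:Woodin}
If there is a supercompact cardinal, then there is a measurable cardinal in $\HOD$.
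\end{theorem}

An individual large cardinal can lose almost all of its strength in $\HOD$. Cheng, Friedman and Hamkins \cite{CFH} showed that a supercompact cardinal need not be weakly compact there. They also produced models with a proper class of large cardinals of a given type in which $\HOD$ has no cardinal of the same type. Further limitations of this kind were obtained by Goldberg, Osinski and Poveda \cite{GOP}. The results of \cite{CFH} leave large cardinals of smaller type in $\HOD$, and the following questions remained open:
\begin{itemize}
\item Can there be a strong cardinal, or a proper class of strong cardinals, while $\HOD$ has no measurable cardinal? This is asked at the end of \cite{CFH}.
\item Does the principle ``\emph{$\Ord$ is Woodin}'' pass to $\HOD$? More generally, how far can the assumption of Theorem \ref{theorem:Woodin} be weakened?
\end{itemize}

Our main result removes all measurable cardinals from $\HOD$, while preserving large cardinals far beyond strong cardinals.

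\begin{theorem}\label{MAIN:Forcing}
Assume that the $\GCH$ holds and that there is a proper class of inaccessible cardinals. For every natural number $n$, there is a cofinality-preserving class forcing extension satisfying $\ZFC$ in which the following statements hold:
\begin{enumerate}
\item\label{item:Main1} There is no measurable cardinal in $\HOD$. Moreover, $\HOD$ contains the ground model, and so it computes all cofinalities and cardinals correctly.
\item\label{item:Main2} If $\kappa$ is supercompact in the ground model, then $2^\kappa=\kappa^{+n+1}$, and $\kappa$ is strong and $\kappa^{+n}$-supercompact.
\item\label{item:Main3} If $n=0$, then all strong cardinals, all Woodin cardinals and all superstrong cardinals with an inaccessible target\footnote{That is, critical points $\kappa$ of elementary embeddings $\map{j}{\VV}{M}$ such that $j(\kappa)$ is inaccessible and $\VV_{j(\kappa)}\subseteq M$.} of the ground model retain these properties.
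\end{enumerate}
\end{theorem}

In particular, the compactness principle at the level of Woodin cardinals does not pass to $\HOD$.

\begin{corollary}\label{corollary:Consistency}
Let $\phi$ be the sentence stating that there is no measurable cardinal in $\HOD$.
\begin{enumerate}
\item If $\ZFC$ is consistent with a proper class of strong cardinals, then this theory remains consistent when $\phi$ is added. The same holds for Woodin cardinals.
\item If $\ZFC$ is consistent with a Woodin cardinal, then $\ZFC+\phi$ is consistent with ``$\Ord$ is Woodin'', and hence with the Weak Vop\v{e}nka Principle.
\item If $\ZFC$ is consistent with a supercompact cardinal, then $\ZFC+\phi$ is consistent with a proper class of superstrong cardinals.
\end{enumerate}
\end{corollary}

The degree of supercompactness preserved in Theorem \ref{MAIN:Forcing} cannot be increased. This follows from a local form of Theorem \ref{theorem:Woodin}, which we prove by Woodin's method.

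\begin{theorem}\label{MAIN:Local}
Assume that one of the following statements holds:
\begin{enumerate}
\item\label{item:Local1} $\kappa$ is $2^\kappa$-supercompact, $2^\kappa$ is a successor cardinal and $\HOD$ computes cardinals correctly.
\item\label{item:Local2} $\kappa$ is $(2^{2^\kappa})^+$-supercompact.
\end{enumerate}
Then $\kappa$ is a limit of cardinals that are measurable in $\HOD$.
\end{theorem}

Together, the two theorems determine the exact threshold among models in which $\HOD$ computes cardinals correctly and $2^\kappa$ is a successor cardinal: $2^\kappa$-supercompactness of $\kappa$ yields a measurable cardinal in $\HOD$, and ${<}2^\kappa$-supercompactness does not. Without these two assumptions a gap remains (see Question \ref{Q1}).

Let us describe the main difficulty in the proof of Theorem \ref{MAIN:Forcing}. If $\delta$ is a Woodin cardinal, then many $\kappa<\delta$ are critical points of embeddings that are strong with respect to $\HOD\cap\VV_\delta$. The restriction of the derived measure to any family of $\kappa$ many sets enumerated in $\HOD$ then belongs to $\HOD$. Hence such a cardinal is weakly compact in $\HOD$, and the obstruction to its measurability must involve more than $\kappa$ many sets. We arrange that any normal measure on $\kappa$ would produce an injective regressive function on a certain set $S\subseteq\kappa^{+n+1}$. This set is stationary in $\HOD$ and non-stationary in the final model. An embedding of small width only meets $S$ in bounded pieces, and this allows us to lift it.

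The idea of destroying a large cardinal property and resurrecting it by further forcing goes back to Kunen \cite{Kunen}, and it is the basis of \cite{CFH}. The authors of \cite{CFH} also mention a sketch of a model without measurable cardinals that has a strong cardinal in a forcing extension. Our forcing at a single cardinal is in the spirit of a forcing of Apter and Shelah \cite{AS1,AS2}, who destroy measurability by means of a non-reflecting stationary set and restore it by adding a closed unbounded set. We also use McAloon's coding \cite{McAloon}, Magidor's technique of approximating a master condition, and Woodin's technique of altering a generic filter on the range of an embedding. For the last two techniques, and for the standard facts about Easton iterations and lifted embeddings that we use, see \cite{Cummings}.

\section{An obstruction to measurability}\label{section:Obstruction}

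We write $I$ for the class of inaccessible cardinals. In this section, we fix $\kappa\in I$ and a regular cardinal $\mu\geq\kappa$ with $2^\mu=\mu^+$, and we set $\tau=\mu^+$. A subset $S$ of $\tau$ is \emph{non-reflecting} if $S\cap\beta$ is non-stationary in $\beta$ for every $\beta<\tau$ of uncountable cofinality.

\begin{definition}
A \emph{ladder system} is a sequence $\vec c=\seq{c_\delta}{\delta\in S}$ such that $S$ is a non-reflecting subset of $\tau$ and each $\map{c_\delta}{\kappa}{\delta}$ is strictly increasing and cofinal. A \emph{transversal} for $\vec c$ is a function $\map{e}{S}{\kappa}$ such that the map $\delta\mapsto c_\delta(e(\delta))$ is injective.
\end{definition}

The next fact is well known.

\begin{proposition}\label{proposition:Transversal}
A ladder system with domain $S$ has a transversal if and only if $S$ is non-stationary in $\tau$.
\end{proposition}

\begin{proof}
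The forward implication follows from Fodor's Lemma. Assume that $S$ is non-stationary. We show by induction on $\beta\leq\tau$ that, for all $\alpha<\beta$, there is an injection $u$ with domain $S\cap(\alpha,\beta]$ such that $\alpha<u(\delta)\in\ran{c_\delta}$ for all $\delta$. The successor step is trivial. If $\beta$ is a limit, pick a strictly increasing continuous sequence $\seq{\beta_i}{i<\cof{\beta}}$ cofinal in $\beta$ such that $\beta_0=\alpha$ and $\beta_i\notin S$ for all limit $i$. If $\beta\in S$, we also arrange that $\beta_1\in\ran{c_\beta}$. The injection given for $(\beta_i,\beta_{i+1}]$ takes its values in $(\beta_i,\beta_{i+1})$. Let $u$ be the union of these injections, extended by $u(\beta)=\beta_1$ if $\beta\in S$.
\end{proof}

Let $\AAA$ consist of all pairs $p=\langle\gamma_p,\vec c_p\rangle$ such that $\gamma_p<\tau$ and $\vec c_p$ is a ladder system whose domain $S_p$ is contained in $\gamma_p$, ordered by end-extension. A generic filter $A$ yields a ladder system $\vec c=\seq{c_\delta}{\delta\in S}$. In $\VV[A]$, let $\CCC$ consist of the closed bounded subsets of $\tau$ that are disjoint from $S$, ordered by end-extension. Apart from the ladders, these are the usual partial orders for adding a non-reflecting stationary set and for destroying its stationarity.

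\begin{lemma}\label{lemma:Ladders}
\begin{enumerate}
\item Both $\AAA$ in $\VV$ and $\CCC$ in $\VV[A]$ are ${<}\kappa$-closed, ${\leq}\mu$-distributive and of cardinality $\tau$.
\item The set $S$ is stationary in $\VV[A]$, and $\CCC$ forces it to be non-stationary.
\item\label{item:LaddersCode} For every $x\subseteq\kappa$ in $\VV$, there is $\delta\in S$ with $x=\Set{i<\kappa}{c_\delta(i)\text{ is even}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both partial orders are ${<}\kappa$-closed, since all ladders sit on ordinals of cofinality $\kappa$, and their cardinality is $2^\mu$. Let $E$ be the set of pairs $\langle p,c\rangle$ such that $p\in\AAA$, $c$ is a closed set disjoint from $S_p$ and $\gamma_p=\max(c)+1$. Under coordinatewise end-extension, $E$ is ${\leq}\mu$-closed, because the second coordinates witness non-reflection at limit stages. If $\langle p,c\rangle\in E$ and $q\leq p$, then $\langle p,c\rangle$ has an extension in $E$ whose first coordinate extends $q$. Hence $\AAA$ is ${\leq}\mu$-distributive and $E$ is dense in $\AAA*\dot\CCC$. This proves (1).

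Given a condition and a name for a closed unbounded set, build a descending sequence $\seq{p_i}{i<\kappa}$ below the condition such that $p_{i+1}$ forces some element of $(\gamma_{p_i},\gamma_{p_{i+1}})$ into this set. Let $\delta=\sup_i\gamma_{p_i}$. Since $\cof{\delta}=\kappa$, the union of the sequence is a condition, and we can extend it by a ladder on $\delta$. Thus $S$ is stationary. The remaining statements follow by density.
\end{proof}

The next partial order adds $\kappa$ many approximations to a transversal. Its definition makes sense for any family of injections, and we will use this extra generality once.

\begin{definition}
Let $\vec c=\seq{c_\delta}{\delta\in S}$ be a family of injections with domain $\kappa$. The conditions of $\QQQ(\vec c)$ are the triples $p=\langle a_p,\eta_p,s_p\rangle$ with the following properties:
\begin{itemize}
\item $a_p\subseteq S$ and $\eta_p<\kappa$.
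\item $|a_p|<\xi$ for all $\xi\in I\cap[\eta_p,\kappa]$.
\item $s_p$ is a function on $a_p\times(I\cap\eta_p)$ with $s_p(\delta,\xi)<\xi$ for all $\delta$ and $\xi$.
\end{itemize}
We say that $p$ \emph{separates} a set $a\subseteq a_p$ \emph{at} $\xi\in I\cap\eta_p$ if the map $\delta\mapsto c_\delta(s_p(\delta,\xi))$ is injective on $a$. We let $q\leq p$ if $a_p\subseteq a_q$, $\eta_p\leq\eta_q$, $s_p\subseteq s_q$ and $q$ separates $a_p$ at every $\xi\in I\cap[\eta_p,\eta_q)$.
\end{definition}

Given $Y\subseteq S$, we write $p\restriction Y$ for the condition obtained from $p$ by replacing $a_p$ with $a_p\cap Y$ and restricting $s_p$ accordingly. Note that $q\leq p$ and $a_p\subseteq Y$ imply $q\restriction Y\leq p$.

\begin{lemma}\label{lemma:Q}
\begin{enumerate}
\item $\QQQ(\vec c)$ is ${<}\kappa$-closed and satisfies the $\kappa^+$-chain condition.
\item\label{item:Projection} If $r\leq q\restriction Y$ and $a_r\subseteq Y$, then there is $q'\leq q$ with $q'\restriction Y=r$.
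\item\label{item:Generic} A generic filter $g$ adds regressive functions $f_\delta=\bigcup\Set{s_p(\delta,\cdot)}{p\in g,\ \delta\in a_p}$ on $I\cap\kappa$, for $\delta\in S$. If $p\in g$ and $\xi\in I\cap[\eta_p,\kappa)$, then $\delta\mapsto c_\delta(f_\delta(\xi))$ is injective on $a_p$. If $I$ is unbounded in $\kappa$, then the functions $f_\delta$ are pairwise distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi\in I\cap\kappa$ and let $a\subseteq S$ with $|a|\leq\xi$. Since each set $c_\delta[\xi]$ has cardinality $\xi$, a recursion of length at most $\xi$ shows:
\begin{itemize}
\item[$(\star)$] Any assignment of values at $\xi$ that separates a subset of $a$ of cardinality less than $\xi$ extends to one that separates $a$.
\end{itemize}

(1) Let $\langle a,\eta,s\rangle$ be the coordinatewise union of a descending sequence of length less than $\kappa$, and let $\xi=\min(I\setminus\eta)$. Then $|a|<\kappa$. If $\xi=\kappa$, this triple is a lower bound. Otherwise, $a$ is the union of a chain of sets of cardinality less than $\xi$, and so $|a|\leq\xi$. We obtain a lower bound of height $\xi+1$ by separating $a$ at $\xi$. For the chain condition, note that two conditions of the same height whose functions agree on their common domain are compatible, and apply the $\Delta$-system lemma.

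(2) Set $a_{q'}=a_q\cup a_r$ and $\eta_{q'}=\eta_r$. The only values not given by $s_q\cup s_r$ are those at $\langle\delta,\xi\rangle$ with $\delta\in a_q\setminus Y$ and $\xi\in I\cap[\eta_q,\eta_r)$. For such $\xi$, the condition $r$ separates $a_q\cap Y$ and we have $|a_q|<\xi$. Now apply $(\star)$.

(3) This follows from $(\star)$ by density.
\end{proof}

From now on, $\vec c$ is the ladder system added by $A$, and $g$ is $\QQQ(\vec c)$-generic over $\VV[A]$. The partial order $\QQQ(\vec c)$ has cardinality $\tau$. We always compute $\CCC$ in $\VV[A]$.

\begin{lemma}\label{lemma:Obstruction}
In $\VV[A,g]$, the cardinal $\kappa$ is not measurable and $\CCC$ is ${\leq}\mu$-distributive.
\end{lemma}

\begin{proof}
By the chain condition, $S$ is stationary in $\VV[A,g]$. Assume that $U$ is a normal measure on $\kappa$ in this model. Then $I\cap\kappa\in U$, and each $f_\delta$ takes a constant value $e(\delta)$ on a set in $U$. If $\delta\neq\delta'$, then $c_\delta(f_\delta(\xi))\neq c_{\delta'}(f_{\delta'}(\xi))$ for all sufficiently large $\xi\in I\cap\kappa$. Hence $e$ is a transversal, contradicting Proposition \ref{proposition:Transversal}.

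Let $C$ be $\CCC$-generic over $\VV[A,g]$. The partial order $\QQQ(\vec c)$ is the same in $\VV[A]$ and $\VV[A,C]$, so it satisfies the $\kappa^+$-chain condition in the latter model. Every $\mu$-sequence of ordinals in $\VV[A,C,g]$ therefore has a $\QQQ(\vec c)$-name of cardinality $\mu$ in $\VV[A,C]$ that is a subset of $\VV[A]$. This name belongs to $\VV[A]$, and so the sequence belongs to $\VV[A,g]$.
\end{proof}

\section{Removing measurable cardinals from $\HOD$}\label{section:Model}

In this section and the next one, we assume the $\GCH$ and fix a natural number $n$. For $\kappa\in I$, set $\mu_\kappa=\kappa^{+n}$ and $\tau_\kappa=\kappa^{+n+1}$. A proper class of inaccessible cardinals will be needed only in Lemma \ref{lemma:HOD}.

Let $\PPP$ be the Easton support iteration that forces with $\AAA*\QQQ(\dot{\vec c})$, defined from $\kappa$ and $\mu_\kappa$, at every stage $\kappa\in I$, and that is trivial at all other stages. Let $G$ be $\PPP$-generic over $\VV$ and set $W=\VV[G]$. For $\kappa\in I$, we fix the following notation:
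\begin{itemize}
\item $A_\kappa*g_\kappa$ is the filter added at stage $\kappa$.
\item $X_\kappa\subseteq\tau_\kappa$ is the code, given by G\"odel pairing, of the ladder system added by $A_\kappa$.
\item $\CCC_\kappa$ is the partial order $\CCC$ of $\VV[G_\kappa,A_\kappa]$.
\item $\rho_{\kappa,\gamma}=\kappa^{+\omega\cdot(1+\gamma)+1}$ for $\gamma<\tau_\kappa$.
\item $\DDD_\kappa$ is the full support product of the partial orders $\Add{\rho_{\kappa,\gamma}}{\rho_{\kappa,\gamma}^{++}}$ for $\gamma\in X_\kappa$, computed in $W$.
\end{itemize}
The cardinals $\rho_{\kappa,\gamma}$ lie between $\tau_\kappa$ and $\aleph_{\tau_\kappa}$. In $W$, let $\SSS$ be the Easton support \emph{product} of the partial orders $\CCC_\kappa\times\DDD_\kappa$ for $\kappa\in I$. Let $H$ be $\SSS$-generic over $W$. We write $C_\kappa$ for the induced filter on $\CCC_\kappa$, and $\SSS_{<\lambda}$, $\SSS_{>\lambda}$ and $H_{<\lambda}$ for the evident parts of $\SSS$ and $H$.

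The part of $\PPP$ from stage $\kappa\in I$ onwards is ${<}\kappa$-closed. Hence $\CCC_\kappa\times\DDD_\kappa$ is ${<}\kappa$-closed in $W$, and $\SSS_{<\kappa}$ is a partial order of cardinality at most $\kappa$ that is definable from $G_\kappa$ in $\VV[G_\kappa]$. Since the tails of $\PPP$ and $\SSS$ are increasingly closed, both forcings satisfy the forcing theorem and preserve $\ZFC$, also in the language with a predicate for $G$.

\begin{lemma}\label{lemma:Preservation}
\begin{enumerate}
\item The models $\VV$, $W$ and $W[H]$ have the same cofinalities and the same inaccessible cardinals.
\item\label{item:Sequences} If $\kappa\in I$, then every $\mu_\kappa$-sequence of ordinals in $W[C_\kappa]$ belongs to $\VV[G_{\kappa+1}]$, and every $\mu_\kappa$-sequence of ordinals in $W[H]$ belongs to $\VV[G_{\kappa+1},H_{<\kappa}]$.
\item\label{item:Coding} If $\kappa\in I$ and $\gamma<\tau_\kappa$, then $\gamma\in X_\kappa$ if and only if $2^{\rho_{\kappa,\gamma}}>\rho_{\kappa,\gamma}^+$ holds in $W[H]$.
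\end{enumerate}
\end{lemma}

\begin{proof}
Call an infinite cardinal $\nu$ \emph{exceptional} if $\kappa\leq\nu\leq\mu_\kappa$ for some $\kappa\in I$. Let $\nu$ be regular. The part of $\PPP$ above $\nu$ is ${\leq}\nu$-closed. If $\nu$ is not exceptional, then $\PPP_{\nu+1}$ has a dense subset of cardinality at most $\nu$. Otherwise, it is the composition of a forcing of cardinality at most $\nu$, a ${\leq}\nu$-distributive forcing and a forcing with the $\nu^+$-chain condition. In neither case does a regular cardinal above $\nu$ acquire cofinality $\nu$. Thus $\PPP$ preserves cofinalities. Counting names shows that, in $W$, we have $2^{\mu_\kappa}=\tau_\kappa$ for $\kappa\in I$, and $2^\nu=\nu^+$ for all infinite cardinals $\nu$ that are not exceptional.

We now prove (2). The model $W$ has the same $\tau_\kappa$-sequences of ordinals as $\VV[G_{\kappa+1}]$, and $\DDD_\kappa\times\SSS_{>\kappa}$ is ${\leq}\tau_\kappa$-closed in $W$. Since $|\CCC_\kappa|=\tau_\kappa$, Lemma \ref{lemma:Obstruction} shows that $\CCC_\kappa$ is still ${\leq}\mu_\kappa$-distributive after forcing with $\DDD_\kappa\times\SSS_{>\kappa}$. So the extension $W'$ of $W$ by $\CCC_\kappa\times\DDD_\kappa\times\SSS_{>\kappa}$ has the same $\mu_\kappa$-sequences of ordinals as $\VV[G_{\kappa+1}]$. Finally, a $\mu_\kappa$-sequence of ordinals in $W[H]=W'[H_{<\kappa}]$ has an $\SSS_{<\kappa}$-name in $W'$ that is itself coded by such a sequence.

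If $\nu$ is exceptional, then the above shows that every $\nu$-sequence of ordinals in $W[H]$ is added over $W$ by a forcing of cardinality at most $\nu$. If $\nu$ is regular and not exceptional, then $\SSS$ factors in $W$ into a part with the $\nu^+$-chain condition and a ${\leq}\nu$-closed part. Here the first part contains those $\CCC_\kappa$ with $\tau_\kappa\leq\nu$ and those Cohen factors with $\rho_{\kappa,\gamma}\leq\nu$. The proof of Easton's theorem (see \cite[Chapter 15]{Jech}) now gives (1) and (3).
\end{proof}

\begin{lemma}\label{lemma:HOD}
There is no measurable cardinal in $W$. If $I$ is a proper class, then $\HOD^{W[H]}=W$.
\end{lemma}

\begin{proof}
A measurable cardinal $\kappa$ of $W$ would belong to $I$. Since $W$ has the same $\tau_\kappa$-sequences of ordinals as $\VV[G_{\kappa+1}]$ and $2^\kappa\leq\tau_\kappa$, it would be measurable in $\VV[G_{\kappa+1}]$. This contradicts Lemma \ref{lemma:Obstruction}.

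By Lemma \ref{lemma:Preservation}, each $X_\kappa$ is ordinal definable in $W[H]$. Let $x\in W$ be a set of ordinals, and pick $\kappa\in I$ above $\sup(x)$. Then $x\in\VV[G_\kappa]$, and Lemma \ref{lemma:Ladders}.\eqref{item:LaddersCode} shows that $x$ is definable from $X_\kappa$ and an ordinal. Hence $W\subseteq\HOD^{W[H]}$.

Any two conditions in $\CCC_\kappa$ have extensions with the same maximum, and the cones below these extensions are isomorphic. The same is true of Cohen conditions with the same domain. Working coordinatewise, we see that any two conditions in $\SSS$ have extensions with isomorphic cones. Therefore the trivial condition decides every statement in the language of set theory with ordinal parameters, and every set of ordinals that is ordinal definable in $W[H]$ belongs to $W$.
\end{proof}

\section{Resurrecting large cardinals}\label{section:Resurrection}

We now show that many elementary embeddings of $\VV$ reappear in $W[H]$, although none of them survives in $W$. We write $C^{(1)}$ for the class of all cardinals $\lambda$ with $\beth_\lambda=\lambda$.

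\begin{lemma}\label{lemma:Lifting}
In $\VV$, let $\map{i}{\VV}{M_0}$ be an elementary embedding with critical point $\kappa$. Set $\mu=\mu_\kappa$ and $\tau=\tau_\kappa$. Let $\lambda$ be a cardinal such that $\VV_\lambda\cup\{i[\mu]\}\subseteq M_0$ and one of the following statements holds:
\begin{enumerate}
\item[(a)] $\lambda<i(\kappa)$, and $\lambda$ is the supremum of the first $\tau$ elements of $C^{(1)}$ above some ordinal $\sigma\geq\kappa$.
\item[(b)] $n=0$, and $\lambda=i(\kappa)$ is inaccessible.
\end{enumerate}
Then, in $W[H]$, the cardinal $\kappa$ is $\mu$-supercompact and there is an elementary embedding $\map{k}{W[H]}{M^*}$ with critical point $\kappa$ and the following properties:
\begin{itemize}
\item $\VV_\lambda^{W[H]}\subseteq M^*$.
\item $k(\kappa)>\lambda$ in case {\rm (a)}, and $k(\kappa)=\lambda$ in case {\rm (b)}.
\item $k(h)(\kappa)\leq i(h)(\kappa)$ for every function $\map{h}{\kappa}{\kappa}$ in $\VV$.
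\end{itemize}
\end{lemma}

\begin{proof}
The set $D=\mathcal P_\kappa(\mu)\times\VV_\kappa$ has cardinality $\mu$. Let $M$ be the transitive collapse of the elementary submodel
$$\Set{i(F)(i[\mu],x)}{\map{F}{D}{\VV},\ x\in\VV_\lambda}$$
of $M_0$, and let $\map{j}{\VV}{M}$ be the induced embedding. Then $\VV_\lambda\subseteq M$ and $j[\mu]\in M$, and $j(h)(\kappa)\leq i(h)(\kappa)$ for all $\map{h}{\kappa}{\kappa}$. The set $Z=\{j[\mu]\}\times\VV_\lambda$ has cardinality $\lambda$ in $M$, and
\begin{equation}\label{equation:Width}
M=\Set{j(F)(z)}{\map{F}{D}{\VV},\ z\in Z}.
\end{equation}
Since $\cof{\lambda}>\mu$ and $j\restriction\mu\in M$, it follows that $M$ is closed under $\mu$-sequences. Every lifting of $j$ to a set forcing extension again satisfies \eqref{equation:Width}, with $F$ ranging over that extension. We denote all liftings by $j$.

In case (b), we have $j(\kappa)=\lambda$. In case (a), the cardinal $\lambda$ is singular in $M$, and so $\lambda<j(\kappa)$. Moreover, in this case $I\cap(\sigma,\lambda]=\emptyset$, so the non-trivial parts of $\PPP_\lambda$ and $\SSS_{<\lambda}$ have rank less than $\lambda$. In both cases, $M$ computes $\PPP_\lambda$ correctly, and the closure of the tail forcings gives
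$$\VV_\lambda^{W}=\VV_\lambda^{M[G_\lambda]}\qquad\text{and}\qquad\VV_\lambda^{W[H]}=\VV_\lambda^W[H_{<\lambda}].$$

The model $W$ is obtained from $\VV$ in four steps, given by $\PPP_\kappa$, $\AAA$, $\QQQ(\vec c)$ and the rest of $\PPP$. Each step satisfies the $\mu^+$-chain condition or is ${\leq}\mu$-distributive. Hence $M[G_\lambda]$ contains all $\mu$-sequences of ordinals of $W$, and by Lemma \ref{lemma:Preservation}.\eqref{item:Sequences} also those of $W[C_\kappa]$. It follows that every generic extension of $M[G_\lambda]$ that we build inside $W$ or $W[C_\kappa]$ is closed under $\mu$-sequences there.

We will use the following form of the usual diagonalization. Let $\bar M$ be such an extension and let $\RRR$ be ${\leq}\lambda$-closed in $\bar M$. Assume that the dense open subsets of $\RRR$ in $\bar M$ can be divided into $\tau$ many families, each of which belongs to $\bar M$ and has cardinality at most $\lambda$ there. Then each family has a dense intersection, and a descending sequence of length $\tau=\mu^+$ meeting these intersections generates an $\bar M$-generic filter.

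\begin{claim*}
In $W$, the embedding $j$ lifts to $\map{j}{\VV[G_\kappa,A_\kappa]}{M_1}$, where $M_1=M[G',A']$ and the filter $G'=j(G_\kappa)$ extends $G_\lambda$.
\end{claim*}

\begin{proof}[Proof of the Claim]
In case (b), set $G'=G_\lambda$. In case (a), we have $j(\PPP_\kappa)=\PPP_\lambda*\dot\RRR$, where $\RRR$ is ${\leq}\lambda$-closed in $M[G_\lambda]$. Every subset of $\RRR$ in $M[G_\lambda]$ has a name of the form $j(F)(z)$ with $\map{F}{D}{\VV_{\kappa+1}}$ and $z\in Z$. There are $2^\mu=\tau$ such functions $F$, so diagonalization yields $G'$. In both cases, $j[G_\kappa]\subseteq G'$ and $j$ lifts to $\VV[G_\kappa]$.

Every dense open subset of $j(\AAA)$ in $M[G']$ has the form $j(F)(z)$, where all values of $F$ are dense open subsets of $\AAA$. By distributivity, there is $p\in A_\kappa$ that lies in all values of $F$, and then $j(p)\in j(F)(z)$. Hence $j[A_\kappa]$ generates an $M[G']$-generic filter $A'$.
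\end{proof}

Let $\vec c=\seq{c_\delta}{\delta\in S}$ and $\seq{f_\delta}{\delta\in S}$ be the objects added at stage $\kappa$. Set $\QQQ=\QQQ(\vec c)$ and $\QQQ^*=j(\QQQ)$. In $M_1$, the partial order $\QQQ^*$ is ${<}j(\kappa)$-closed and satisfies the $j(\kappa)^+$-chain condition. Each of its maximal antichains in $M_1$ has the form $j(F)(z)$ for one of the $\tau$ many functions $\map{F}{D}{[\QQQ]^{\leq\kappa}}$ in $\VV[G_\kappa,A_\kappa]$.

Call a subset $Y$ of $j(S)$ \emph{small} if $Y\in M_1$ and $|Y|^{M_1}\leq j(\kappa)$. For every antichain $\mathcal A\in M_1$, there is a small set that \emph{supports} $\mathcal A$, in the sense that it contains $a_t$ for all $t\in\mathcal A$. If $Y$ is small, then $Y=j(F)(z)$ for some $\map{F}{D}{[S]^{\leq\kappa}}$, and the set
$$b_Y=\Set{\delta\in S}{j(\delta)\in Y}$$
is contained in the union of the values of $F$. Thus $|b_Y|\leq\mu$. By closure, the sets $j\restriction b_Y$ and $\seq{f_\delta}{\delta\in b_Y}$ belong to $M_1$.

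Call a condition $r\in\QQQ^*$ \emph{admissible} if $\eta_r>\kappa$ and the following statements hold:
\begin{enumerate}
\item[(i)] If $j(\delta)\in a_r$, then $s_r(j(\delta),\xi)=f_\delta(\xi)$ for all $\xi\in I\cap\kappa$, and $s_r(j(\delta),\kappa)=0$.
\item[(ii)] The condition $r$ separates $a_r\cap j[S]$ at every $\xi\in I^M\cap(\kappa,\eta_r)$.
\end{enumerate}

\begin{claim*}
In $W$, there is an $M_1$-generic filter $K_0$ on $\QQQ^*$ that is generated by admissible conditions.
\end{claim*}

\begin{proof}[Proof of the Claim]
First, assume (a). Let $r$ be admissible and let $E\in M_1$ be dense open. We show that $r$ has an admissible extension in $E$. Pick a maximal antichain $\mathcal A\subseteq E$ in $M_1$ and a small set $Y\supseteq a_r$ supporting $\mathcal A$. Working in $M_1$, extend $r$ to an admissible condition $r_1$ with $\eta_{r_1}=\eta_r$ and $a_{r_1}=a_r\cup j[b_Y]$. The new values at $\xi\leq\kappa$ are dictated by (i). Every $\xi\in I^M$ above $\kappa$ is greater than $\mu\geq|b_Y|$, so $(\star)$ provides the other values and the cardinality requirement on $a_{r_1}$ is met. Now pick $t\in\mathcal A$ and $r_2\leq r_1,t$. Then $r_2\restriction Y$ extends both $r_1$ and $t$. It is admissible, because $Y\cap j[S]\subseteq a_{r_1}$ and $r_2$ separates $a_{r_1}$ at all new levels.

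A descending sequence of admissible conditions of length less than $\tau$ belongs to $M_1$, and its coordinatewise union is an admissible lower bound. For each $\map{F}{D}{[\QQQ]^{\leq\kappa}}$, let $E_F$ be the set of conditions that extend an element of every maximal antichain of the form $j(F)(z)$ with $z\in Z$. Since $\lambda<j(\kappa)$, the set $E_F\in M_1$ is dense open. Starting with $\langle\emptyset,\kappa+1,\emptyset\rangle$, we can therefore build a descending $\tau$-sequence of admissible conditions that meets every $E_F$. It generates the desired filter.

Now, assume (b). Let $\QQQ^+$ be the partial order $\QQQ(j(\vec c))$ as computed in $W$, with $\lambda$ in place of $\kappa$. It is ${<}\lambda$-closed in $W$, and $\QQQ^*=\QQQ^+\cap M_1$. Since $\VV_\lambda^W\subseteq M_1$, we have $q\restriction Y\in\QQQ^*$ whenever $q\in\QQQ^+$ and $Y$ is small. Let $q_0\in\QQQ^+$ be the condition with $a_{q_0}=j[S]$ and $\eta_{q_0}=\kappa+1$ whose values are given by (i). If $q\leq q_0$ and $Y$ is small, then $q\restriction Y$ is admissible.

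Let $\mathcal A\in M_1$ be a maximal antichain of $\QQQ^*$, supported by a small set $Y$. By Lemma \ref{lemma:Q}.\eqref{item:Projection}, the conditions $q\in\QQQ^+$ such that $q\restriction Y$ extends an element of $\mathcal A$ are dense. In $W$, there are at most $\tau\cdot\lambda=\lambda$ such antichains. Choose a descending sequence $\seq{q_\alpha}{\alpha<\lambda}$, starting with $q_0$, that meets the corresponding dense sets. The conditions $q_\alpha\restriction Y$ with $\alpha<\lambda$ and $Y$ small form a directed set that generates the desired filter.
\end{proof}

The filter $K_0$ does not separate $j[S]$ at $\kappa$, and this cannot be repaired in $W$. In $W[C_\kappa]$, however, the set $S$ is non-stationary, and Proposition \ref{proposition:Transversal} yields a transversal $e$ for $\vec c$.

\begin{claim*}
In $W[C_\kappa]$, there is an $M_1$-generic filter $K$ on $\QQQ^*$ such that $j[g_\kappa]\subseteq K$ and every subset of $j(\kappa)$ in $M_1[K]$ belongs to $W$.
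\end{claim*}

\begin{proof}[Proof of the Claim]
Let $\QQQ'$ be the dense set of all $r\in\QQQ^*$ with $\eta_r>\kappa$. For $r\in\QQQ'$, obtain $\pi(r)$ from $r$ by applying the transposition of $0$ and $e(\delta)$ to the value $s_r(j(\delta),\kappa)$, whenever $j(\delta)\in a_r$. If $Y$ is small, then $e\restriction b_Y\in M_1$, and so the restriction of $\pi$ to the conditions $r$ with $a_r\subseteq Y$ belongs to $M_1$. In particular, $\pi$ maps $\QQQ'$ to itself. The ordering of $\QQQ'$ imposes no separation at $\kappa$, so $\pi$ is an automorphism of $\QQQ'$ that is its own inverse.

Since antichains have small supports, $\pi$ permutes the maximal antichains of $\QQQ'$ that lie in $M_1$. Hence $\pi[K_0\cap\QQQ']$ generates an $M_1$-generic filter $K$. A subset of $j(\kappa)$ in $M_1[K]$ has a nice $\QQQ'$-name with a small support. The image of this name under $\pi$ lies in $M_1$, and so the subset lies in $M_1[K_0]\subseteq W$.

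Fix $p\in g_\kappa$. The condition $j(p)$ has first coordinate $j[a_p]$ and height $\eta_p$, and its value at $\langle j(\delta),\xi\rangle$ is $f_\delta(\xi)$. By genericity, there is an admissible $r\in K_0$ with $j[a_p]\subseteq a_r$. We show that $\pi(r)\leq j(p)$. By (i), it suffices to check that $\pi(r)$ separates $j[a_p]$ at every $\xi\in I^M\cap[\eta_p,\eta_r)$. Note that
$$j(\vec c)_{j(\delta)}(\alpha)=j(c_\delta(\alpha))$$
for all $\delta\in S$ and $\alpha<\kappa$. Therefore separation at $\xi<\kappa$ follows from Lemma \ref{lemma:Q}.\eqref{item:Generic}, and separation at $\kappa$ follows from the choice of $e$. Separation at $\xi>\kappa$ is given by (ii).
\end{proof}

Set $M_2=M_1[K]$. In $W[C_\kappa]$, we obtain a lifting $\map{j}{\VV[G_{\kappa+1}]}{M_2}$. Note that $\VV_\lambda^{M_2}=\VV_\lambda^W$.

\begin{claim*}
In $W[H]$, there is an $M_2$-generic filter $H'$ on $j(\SSS_{<\kappa})$ whose part below $\lambda$ is $H_{<\lambda}$.
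\end{claim*}

\begin{proof}[Proof of the Claim]
Since $G'$ extends $G_\lambda$, the part of $j(\SSS_{<\kappa})$ below $\lambda$ is $\SSS_{<\lambda}$. In case (b), this is the whole partial order. All of its subsets in $M_2$ belong to $W$ by the previous claim, so we may set $H'=H_{<\lambda}$.

In case (a), we have $j(\SSS_{<\kappa})=\SSS_{<\lambda}\times\TTT$, where $\TTT$ is ${\leq}\lambda$-closed in $M_2$. Every subset of $\TTT$ in $M_2$ has the form $j(F)(z)$ for a function $\map{F}{D}{\POT{\SSS_{<\kappa}}}$ in $\VV[G_{\kappa+1}]$, and there are $\tau$ such functions. Diagonalizing in $W[C_\kappa]$, we find an $M_2$-generic filter $T$ on $\TTT$. Every subset of $\SSS_{<\lambda}$ in $M_2[T]$ belongs to $\VV_\lambda^{M_2[T]}=\VV_\lambda^W$. Hence $H_{<\lambda}$ is generic over $M_2[T]$, and we may set $H'=H_{<\lambda}\times T$.
\end{proof}

Set $N=\VV[G_{\kappa+1},H_{<\kappa}]$ and $N^*=M_2[H']$. Since $j$ fixes the conditions in $\SSS_{<\kappa}$, it lifts in $W[H]$ to $\map{j}{N}{N^*}$, and we have $\VV_\lambda^{W[H]}\subseteq N^*$.

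By Lemma \ref{lemma:Preservation}.\eqref{item:Sequences}, the model $N$ is closed under $\mu$-sequences in $W[H]$. Since $\mu^{<\kappa}=\mu$, the sets $X\subseteq\mathcal P_\kappa(\mu)$ with $j[\mu]\in j(X)$ form a normal fine measure in $W[H]$. Finally, let $\map{k}{W[H]}{M^*}$ be the ultrapower of $W[H]$ by the extender derived from $j$ with seeds in $Z$. Every function from $D$ to $N$ in $W[H]$ belongs to $N$. This applies in particular to functions with values in $\Ord$ or in $\VV_{\kappa+1}^{W[H]}$. By \eqref{equation:Width}, it follows that $M^*$ is well-founded, that $k$ and $j$ agree on $\VV_{\kappa+1}^{W[H]}$, and that $\VV_{k(\kappa)}^{M^*}=\VV_{j(\kappa)}^{N^*}$. Thus $k$ has the required properties.
\end{proof}

\begin{corollary}\label{corollary:Woodin}
If $n=0$, then every Woodin cardinal of $\VV$ is a Woodin cardinal in $W[H]$.
\end{corollary}

\begin{proof}
Let $\delta$ be Woodin in $\VV$. Given $\map{f}{\delta}{\delta}$, say that $\kappa<\delta$ is \emph{good} for $f$ if $\VV$ contains a function $\map{h}{\kappa}{\kappa}$ that dominates $f\restriction\kappa$ pointwise, together with an embedding $i$ with critical point $\kappa$ and a cardinal $\lambda>i(h)(\kappa)$ as in case (a) of Lemma \ref{lemma:Lifting}. In this situation, $\kappa$ is closed under $f$, and the embedding $k$ given by the lemma satisfies $k(f)(\kappa)<\lambda$. It therefore suffices to find a good cardinal for every $f\in W[H]$.

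First, let $f\in\VV$. Let $f'(\xi)$ be the supremum of the first $|\xi+\omega|^+$ elements of $C^{(1)}$ above $\max(\xi,f(\xi))$. There are $\kappa<\delta$ closed under $f'$ and $\map{i}{\VV}{M_0}$ with critical point $\kappa$ such that $\VV_\lambda\subseteq M_0$ for $\lambda=i(f')(\kappa)$. Then $f\restriction\kappa$, $i$ and $\lambda$ witness that $\kappa$ is good for $f$. Since $\delta$ is Mahlo, $\PPP_\delta$ satisfies the $\delta$-chain condition. So every $f\in\VV[G_\delta]$ is dominated by a function in $\VV$ and also has a good cardinal.

Next, work in $\VV[G_\delta]$, where the forcing at stage $\delta$ is ${<}\delta$-closed. Let $\dot f$ be a name in this forcing for a function from $\delta$ to $\delta$. Below any condition, there are a descending sequence $\seq{q_\alpha}{\alpha<\delta}$ and a function $f^*$ such that $q_\alpha$ forces $\dot f\restriction\alpha=f^*\restriction\alpha$. If $\kappa$ is good for $f^*$, then $q_\kappa$ forces that $\kappa$ is good for $\dot f$. Hence every $f\in\VV[G_{\delta+1}]$ has a good cardinal.

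Finally, every $\map{f}{\delta}{\delta}$ in $W[H]$ belongs to $\VV[G_{\delta+1},H_{<\delta}]$. In $\VV[G_{\delta+1}]$, the cardinal $\delta$ is still Mahlo, so $\SSS_{<\delta}$ satisfies the $\delta$-chain condition. Thus $f$ is dominated by a function in $\VV[G_{\delta+1}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN:Forcing}]
The extension is $W[H]$. Lemmas \ref{lemma:Preservation} and \ref{lemma:HOD} give \eqref{item:Main1}.

Assume that $\kappa$ is supercompact in $\VV$, or that $n=0$ and $\kappa$ is strong in $\VV$. Then case (a) of Lemma \ref{lemma:Lifting} applies for arbitrarily large $\lambda$. Hence $\kappa$ is strong and $\kappa^{+n}$-supercompact in $W[H]$. Since $\kappa$ is a limit of inaccessible cardinals, Lemma \ref{lemma:Q}.\eqref{item:Generic} gives $2^\kappa\geq\tau_\kappa$, and Lemma \ref{lemma:Preservation}.\eqref{item:Sequences} gives $2^\kappa\leq\tau_\kappa$. This proves \eqref{item:Main2} and the part of \eqref{item:Main3} about strong cardinals. The rest of \eqref{item:Main3} follows from Corollary \ref{corollary:Woodin} and case (b) of Lemma \ref{lemma:Lifting}.
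\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:Consistency}]
It is well known that the canonical iteration forcing the $\GCH$ preserves strong, Woodin and supercompact cardinals, so we may assume the $\GCH$. We use $n=0$. Statement (1) is then immediate from Theorem \ref{MAIN:Forcing}.

For (2), let $\delta$ be a Woodin cardinal. By Corollary \ref{corollary:Woodin}, the set $\VV_\delta^{W[H]}=\VV_\delta[G_\delta,H_{<\delta}]$ is a model of $\ZFC$ in which $\Ord$ is Woodin. It is the result of carrying out our construction over $\VV_\delta$, which has a proper class of inaccessible cardinals. So it satisfies $\phi$ by Lemma \ref{lemma:HOD}.

For (3), let $\delta$ be supercompact. Then $\VV_\delta$ has a proper class of $1$-extendible cardinals, and these are superstrong with inaccessible targets (see \cite[Sections 23 and 26]{Kanamori}). Apply Theorem \ref{MAIN:Forcing} over $\VV_\delta$.
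\end{proof}

\section{Partial supercompactness and measurability in $\HOD$}\label{section:Local}

The embeddings lifted above never have $j[S]$ in their target model. We now show that a restriction of this kind is necessary. As in Woodin's work \cite{Woodin}, we use Solovay's observation that the range of an embedding can be recovered from a sequence of disjoint stationary sets.

We need two classical facts about a proper $\lambda$-complete ideal $J$ on a cardinal $\lambda$ that contains all singletons (see \cite[Section 16]{Kanamori}). If $\lambda$ is a successor cardinal, then there are $\lambda$ many pairwise disjoint $J$-positive sets (Ulam). If $\nu$ is an infinite cardinal with $2^\nu<\lambda$ and there are no $\nu$ many pairwise disjoint $J$-positive sets, then $\lambda$ is measurable (Tarski).

\begin{proof}[Proof of Theorem \ref{MAIN:Local}]
Set $\lambda=2^\kappa$ in case \eqref{item:Local1} and $\lambda=(2^{2^\kappa})^+$ in case \eqref{item:Local2}. Let $\map{j}{\VV}{M}$ be the ultrapower by a normal fine measure on $\mathcal P_\kappa(\lambda)$, and set $N=\HOD^M$. Since $\kappa<\lambda<j(\kappa)$, it suffices by elementarity to show that $\kappa$ or $\lambda$ is measurable in $N$. Assume that $\lambda$ is not.

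Set $\nu=(2^\kappa)^N$. Let $J$ be the set of all $X\in\POT{\lambda}^N$ such that $\Set{\alpha\in X}{\cof{\alpha}=\omega}$ is non-stationary. Since $\POT{\lambda}\subseteq M$, this set is ordinal definable in $M$. So $J$ belongs to $N$, where it is a proper $\lambda$-complete ideal. In case \eqref{item:Local1}, the models $M$ and $N$ have the same cardinals. Hence $\nu\leq\lambda$, and $\lambda$ is a successor cardinal in $N$. In case \eqref{item:Local2}, we have $|\nu|\leq2^\kappa$ and therefore $(2^\nu)^N<\lambda$. In either case, the above facts yield a sequence $\vec S=\seq{S_\alpha}{\alpha<\nu}\in N$ of pairwise disjoint stationary subsets of $\lambda$ that consist of ordinals of countable cofinality. Set $\gamma=\sup j[\lambda]$.

\begin{claim*}
In $M$, we have $j[\nu]=\Set{\beta<j(\nu)}{j(\vec S)_\beta\cap\gamma\text{ is stationary in }\gamma}$.
\end{claim*}

\begin{proof}[Proof of the Claim]
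The map $j\restriction\lambda$ belongs to $M$ and is continuous at ordinals of countable cofinality. If $C$ is closed unbounded in $\gamma$, then $j^{-1}[C]$ is unbounded in $\lambda$ and closed under countable suprema, so it meets every $S_\alpha$. Thus $j(\vec S)_{j(\alpha)}\cap\gamma$ is stationary. Conversely, if $j(\vec S)_\beta\cap\gamma$ is stationary, then it contains a limit point of $j[\lambda]$. This point has countable cofinality, so it is of the form $j(\xi)$. By elementarity, $\xi\in S_\alpha$ for some $\alpha$, and disjointness gives $\beta=j(\alpha)$.
\end{proof}

Let $M'=j(M)$ and $N'=\HOD^{M'}$. Then $\map{j\restriction M}{M}{M'}$ is elementary, and $M$ and $M'$ have the same subsets of $j(\lambda)$. Since $j(\vec S)\in N'$, the claim shows that $j[\nu]\in N'$. Fix an enumeration $\vec B\in N$ of $\POT{\kappa}^N$ of length $\nu$. Then $j(\vec B)\in N'$, and so
$$U=\Set{B\in\POT{\kappa}^N}{\kappa\in j(B)}=\Set{j(\vec B)_\beta\cap\kappa}{\beta\in j[\nu],\ \kappa\in j(\vec B)_\beta}$$
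belongs to $N'$. Finally, $N\cap\VV_\kappa=\HOD\cap\VV_\kappa$, because $j$ fixes $\VV_\kappa$ pointwise. Applying $j$ to this equation gives $N'\cap\VV_{j(\kappa)}=N\cap\VV_{j(\kappa)}$. Hence $U\in N$, and $\kappa$ is measurable in $N$.
\end{proof}

\section{Open questions}

Theorem \ref{MAIN:Local} matches Theorem \ref{MAIN:Forcing} under the assumptions that $\HOD$ computes cardinals correctly and $2^\kappa$ is a successor cardinal. We do not know whether these assumptions can be dropped.

\begin{question}\label{Q1}
If some cardinal $\kappa$ is $2^\kappa$-supercompact, is there a measurable cardinal in $\HOD$?
\end{question}

Our lifting argument depends on the small width of the embeddings involved, so it says nothing about strong compactness. Goldberg \cite{Goldberg} showed that a strongly compact cardinal suffices for a version of Woodin's $\HOD$ dichotomy.

\begin{question}
If there is a proper class of strongly compact cardinals, is there a measurable cardinal in $\HOD$?
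\end{question}

Finally, of the three compactness principles discussed in the introduction, the weakest passes to $\HOD$ and the intermediate one does not. For the strongest one, we do not know the answer even to the following question, which is related to the questions about extendible cardinals in \cite{CFH}.

\begin{question}
If every abstract logic has a strong compactness cardinal, is $\Ord$ Woodin in $\HOD$?
\end{question}

\end{document}
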